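\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\GH}{\widehat{\mathbb{G}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LOQ}{L^1(\mathbb{G})}
\newcommand{\LIQ}{L^\infty(\mathbb{G})}
\newcommand{\BLTQ}{\mathcal{B}(L^2(\mathbb{G}))}
\newcommand{\TCQ}{\mathcal{T}(L^2(\mathbb{G}))}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\hten}{\mathbin{\widehat{\otimes}}}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\cb}[1]{\lVert#1\rVert_{cb}}
\newcommand{\tPhi}{\widetilde{\Phi}}

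\begin{document}

\title[Amenability and 1-injectivity: a short proof]{Amenability and 1-injectivity of locally compact quantum groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crann's theorem that, for a locally compact quantum group $\G$, amenability of $\GH$ is equivalent to 1-injectivity of $\LIQ$ over $\LOQ$, and to 1-injectivity of $\BLTQ$ over $(\TCQ,\rhd)$. The key observation needs no hypothesis on $\G$: a completely bounded $\LOQ$-module map into $\LIQ$ always extends, without increase of norm, to a module map into $\BLTQ$. An invariant mean is needed only to project back onto $\LIQ$. The proof uses no relative homology, automatic module properties or crossed product duality.
\end{abstract}
\maketitle

\section{Introduction}

The von Neumann algebra $VN(G)$ of an amenable locally compact group $G$ is injective. So is that of any separable connected group \cite[Corollary 7]{Co}, and some further structure is therefore needed to detect amenability. So\l tan and Viselter \cite{SV} and Crann and Neufang \cite{CN} supplied it, for all locally compact quantum groups $\G$, in the form of extra conditions on a conditional expectation. Crann \cite[Theorem 5.1]{C} then found an intrinsic formulation: $\GH$ is amenable precisely when $\LIQ$ is a 1-injective operator $\LOQ$-module, and precisely when $\BLTQ$ is a 1-injective right operator module over the trace class convolution algebra $(\TCQ,\rhd)$.

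The proof in \cite{C} starts from the relative 1-injectivity of $\BLTQ$, taken from \cite[Proposition 5.8]{CN}, and descends to $\LIQ$. A commutation relation from \cite{KN} shows that the relevant module maps automatically respect a second, dual module structure, and hence preserve $\LIQ$. Operator space injectivity and relative injectivity of $\LIQ$ are then deduced separately and recombined. De Ro \cite{DR} later recovered the statement about $\LIQ$ from a duality theorem for crossed products of operator systems. In that work, too, injectivity is split into an operator space condition and a relative one.

We follow instead the usual proof that the range of a conditional expectation on $\B(H)$ is injective: extend into $\B(H)$, then project. The extension step seems at first to be unavailable, because $\BLTQ$ is a 1-injective $\LOQ$-module only when $\G$ itself is amenable (see \cite[Theorem 5.5]{CN} and \cite{DR}). This does hold when $\LIQ=VN(G)$, and in that setting the strategy appears in work of McKee and Pourshahami \cite[Theorem 3.5]{MP}. Our observation is that module maps \emph{with values in $\LIQ$} extend into $\BLTQ$ for every $\G$ (Proposition \ref{p:extend}). The only reason is that the fundamental unitaries $W_{12}$ and $V_{23}$ commute. The statement about $\TCQ$ then follows by a change of rings. We have not found either of these two steps in the literature. The projection, and the recovery of a mean from it, go back to \cite{SV,CN,C}, and we prove both directly.

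Section 2 lists the facts we use about operator spaces, and section 3 those about quantum groups. None of them is an amenability or injectivity theorem for quantum groups. Section 4 contains the extension and the projection, and section 5 the main theorem.

\section{Preliminaries}

Let $\A$ be a completely contractive Banach algebra. The objects of $\mathbf{mod}-\A$ are the complete operator spaces $Z$ with a right $\A$-action for which $Z\hten\A\to Z$ is completely contractive. The \emph{morphisms} are the completely bounded module maps. A module $X$ is \emph{1-injective} if, whenever $Y$ is a closed submodule of $Z\in\mathbf{mod}-\A$, each morphism $\Phi:Y\to X$ extends to a morphism $\tPhi:Z\to X$ with $\cb{\tPhi}\leq\cb{\Phi}$.

We use two standard theorems \cite{ER,P}. By the Arveson--Wittstock theorem, a completely bounded map from a subspace of an operator space into $\B(H)$ extends to the whole space with the same completely bounded norm. By Choi's multiplicative domain theorem, a unital complete contraction on a unital $C^*$-algebra which fixes a $C^*$-subalgebra pointwise is a bimodule map over that subalgebra.

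For von Neumann algebras $P$ and $Q$, sending $X\in P\oten Q$ to the map $f\mapsto(f\ten\id)(X)$ gives a completely isometric identification
\begin{equation}\label{e:CB}
P\oten Q\cong\mathcal{CB}(P_*,Q)
\end{equation}
\cite[Corollary 7.1.5, Theorem 7.2.4]{ER}. In particular, a complete contraction $F:Q\to Q_1$ into a von Neumann algebra, normal or not, induces a complete contraction $\id\ten F:P\oten Q\to P\oten Q_1$, determined by
$$(f\ten\id)(\id\ten F)(X)=F((f\ten\id)(X)),\qquad f\in P_*.$$
It is immediate from this formula that $\id\ten F$ commutes with normal completely bounded maps applied to the first leg.

\section{Locally Compact Quantum Groups}

Fix a locally compact quantum group $\G$ with co-multiplication $\Gam$, and write
$$M=\LIQ,\qquad N=L^\infty(\GH)',\qquad \B=\BLTQ,\qquad \T=\TCQ.$$
The predual $\LOQ$ of $M$ has the product $f\star g=(f\ten g)\circ\Gam$, and it acts on $M$ by $x\star f=(f\ten\id)\Gam(x)$. The quantum group is \emph{amenable} if it has a \emph{left invariant mean}, that is, a state $m$ on $M$ with $(\id\ten m)\Gam(x)=m(x)1$ for all $x\in M$. The following facts belong to the basic theory \cite{KV,VD}.

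The left and right fundamental unitaries $W\in M\oten N'$ and $V\in N\oten M$ satisfy $(\Gam\ten\id)(W)=W_{13}W_{23}$ and $(\id\ten\Gam)(V)=V_{12}V_{13}$. The normal $*$-homomorphisms
$$\Gam^l(T)=W^*(1\ten T)W\in M\oten\B,\qquad \Gam^r(T)=V(T\ten1)V^*\in\B\oten M,\qquad T\in\B,$$
both restrict to $\Gam$ on $M$. Moreover \cite[Proposition 3.4]{VD},
\begin{equation}\label{e:trivial}
M\cap N=M'\cap N'=\C1.
\end{equation}

With the co-multiplication $\Gam_N(y)=V^*(1\ten y)V$, the algebra $N$ is the commutant quantum group $\GH'$ \cite[\S4]{KV}. The canonical anti-isomorphism $L^\infty(\GH)\to N$ intertwines the co-multiplications, so $\GH$ is amenable if and only if $N$ has a left invariant mean. The right fundamental unitary $U$ of $\GH'$ lies in $M'\oten N$, and its slices $(\id\ten g)(U)$, $g\in N_*$, generate $M'$. Thus the analogue of $\Gam^r$ for $\GH'$,
$$\beta:\B\to\B\oten N,\qquad \beta(T)=U(T\ten1)U^*,$$
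satisfies
\begin{equation}\label{e:beta}
\beta|_N=\Gam_N,\qquad (\beta\ten\id)\beta=(\id\ten\Gam_N)\beta,\qquad \beta(T)=T\ten1\iff T\in M.
\end{equation}

Finally, $\T$ is a completely contractive Banach algebra under $\om\rhd\tau=(\om\ten\tau)\circ\Gam^r$. The restriction map $\pi:\T\to\LOQ$ is a homomorphism and a complete quotient map. The formulas
$$T\lhd f=(f\ten\id)\Gam^l(T),\qquad T\rhd\om=(\om\ten\id)\Gam^r(T)$$
define modules $(\B,\lhd)\in\mathbf{mod}-\LOQ$ and $(\B,\rhd)\in\mathbf{mod}-(\T,\rhd)$. Note that $T\rhd\om$ always lies in $M$, and that $x\lhd\pi(\om)=x\rhd\om=x\star\pi(\om)$ for $x\in M$.

\section{$\LOQ\curvearrowright\BLTQ$}

We begin with the extension step, in which $\G$ is arbitrary.

\begin{prop}\label{p:extend}
Let $Y$ be a closed submodule of $Z\in\mathbf{mod}-\LOQ$. Every morphism $\Phi:Y\to M$ extends to a morphism $\tPhi:Z\to(\B,\lhd)$ with $\cb{\tPhi}\leq\cb{\Phi}$.
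\end{prop}

\begin{proof}
Extend $\Phi$ to a linear map $\psi:Z\to\B$ with the same completely bounded norm. By (\ref{e:CB}), the formula
$$(f\ten\id)\Psi(z)=\psi(z\cdot f),\qquad z\in Z,\ f\in\LOQ,$$
defines a map $\Psi:Z\to M\oten\B$ with $\cb{\Psi}\leq\cb{\Phi}$. Pick any normal state $\om$ on $\B$ and put
$$\tPhi(z)=(\id\ten\om)(V^*\Psi(z)V).$$
Then $\cb{\tPhi}\leq\cb{\Phi}$. For $y\in Y$ we have $\psi(y\cdot f)=\Phi(y)\star f$, so $\Psi(y)=\Gam(\Phi(y))=V(\Phi(y)\ten1)V^*$, and hence $\tPhi(y)=\Phi(y)$.

The identity $(z\cdot f)\cdot g=z\cdot(f\star g)$ gives
$$\Psi(z\cdot f)=(f\ten\id\ten\id)(\Gam\ten\id)\Psi(z)=(f\ten\id\ten\id)(W_{12}^*\Psi(z)_{23}W_{12}).$$
Now $W_{12}$ commutes with $V_{23}$, because their common leg lies in $N'$ and $N$, respectively. Therefore
\[\tPhi(z\cdot f)=(f\ten\id\ten\om)\big(W_{12}^*(V^*\Psi(z)V)_{23}W_{12}\big)=\tPhi(z)\lhd f.\qedhere\]
\end{proof}

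\begin{remark}
The passage from $\psi$ to $\Psi$ is standard (see \cite[Proposition 2.3]{C}). Conjugating by a fundamental unitary and then slicing is also a familiar device from the study of relative injectivity \cite{CN,C2}, where the state is chosen to be invariant. The point here is that any normal state will do, provided that the target is $(\B,\lhd)$.
\end{remark}

Next comes the projection. It is the conditional expectation of \cite[Theorem 4.2]{CN}, whose covariance is derived in \cite[Proposition 4.7]{C} from the commutation relation of \cite{KN}. The commutation we need can be checked on generators.

\begin{prop}\label{p:project}
If $\GH$ is amenable, then there is a completely contractive morphism $E:(\B,\lhd)\to M$ which is the identity on $M$.
\end{prop}

\begin{proof}
Let $m$ be a left invariant mean on $N$, and set $E=(\id\ten m)\beta$. This is a complete contraction which fixes $M$ pointwise. By (\ref{e:beta}) and the invariance of $m$,
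$$\beta(E(T))=(\id\ten\id\ten m)(\id\ten\Gam_N)\beta(T)=E(T)\ten1,$$
so $E(T)\in M$ for all $T\in\B$.

The normal $*$-homomorphisms $(\id\ten\beta)\Gam^l$ and $(\Gam^l\ten\id)\beta$ both send $x\in M$ to $\Gam(x)\ten1$, and both send $y\in N$ to $1\ten\Gam_N(y)$. They are therefore equal, since $M$ and $N$ generate $\B$ by (\ref{e:trivial}). Applying $f\ten\id\ten m$ to this equality gives $E(T\lhd f)=E(T)\lhd f$.
\end{proof}

To pass from $\LOQ$ to $\T$ we need to recognize the range of $\Gam^r$. Part (2) below is an elementary special case of \cite[Theorem 2.7]{V}.

\begin{lem}\label{l:range}
\leavevmode
\begin{enumerate}
\item If $T\in\B$ and $\Gam^r(T)=1\ten T$, then $T\in\C1$.
\item If $X\in\B\oten M$ and $(\Gam^r\ten\id)(X)=(\id\ten\Gam)(X)$, then $X\in\Gam^r(\B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $1\ten T=\Gam^r(T)\in\B\oten M$ and $T\ten1=V^*(1\ten T)V\in N\oten\B$. Hence $T\in M\cap N=\C1$.

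(2) The element $S=V^*XV\in\B\oten M$ satisfies
$$(\id\ten\Gam)(S)=V_{13}^*V_{12}^*(V_{12}X_{13}V_{12}^*)V_{12}V_{13}=S_{13}.$$
By (1), each slice $(\om\ten\id)(S)$, $\om\in\T$, is a scalar. Thus $S=T\ten1$ for some $T\in\B$, and $X=\Gam^r(T)$.
\end{proof}

\section{Main Result \& Consequences}

\begin{thrm}[{Crann \cite[Theorem 5.1]{C}}]\label{t:main}
For every locally compact quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\GH$ is amenable;
\item $\BLTQ$ is $1$-injective in $\mathbf{mod}-(\TCQ,\rhd)$;
\item $\LIQ$ is $1$-injective in $\mathbf{mod}-\LOQ$.
\end{enumerate}
\end{thrm}

\begin{proof}
$(1)\Rightarrow(3)$: Extend a given morphism by Proposition \ref{p:extend}, and compose with the map $E$ of Proposition \ref{p:project}.

$(3)\Rightarrow(2)$: Let $Y$ be a closed submodule of $Z\in\mathbf{mod}-(\T,\rhd)$, and let $\Phi:Y\to(\B,\rhd)$ be a morphism. Write $Y_0\subseteq Z_0$ for the closed linear spans of $Y\cdot\T$ and $Z\cdot\T$. Since $\Gam^r(\B)\subseteq\B\oten M$, we have $\om\rhd\tau=0$ whenever $\pi(\tau)=0$. The action on $Z_0$ thus factors through the complete quotient map $\pi$, so $Y_0$ and $Z_0$ belong to $\mathbf{mod}-\LOQ$. As $\Phi(y\cdot\om)=\Phi(y)\rhd\om\in M$, the map $\Phi$ restricts to an $\LOQ$-morphism $Y_0\to M$. By (3), this restriction extends to a morphism $\theta:Z_0\to M$ with $\cb{\theta}\leq\cb{\Phi}$.

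Using (\ref{e:CB}), define $\Theta:Z\to\B\oten M$ by $(\om\ten\id)\Theta(z)=\theta(z\cdot\om)$, so that $\cb{\Theta}\leq\cb{\Phi}$. The identity $\theta(z\cdot(\om\rhd\tau))=\theta(z\cdot\om)\star\pi(\tau)$ says that $(\Gam^r\ten\id)\Theta(z)=(\id\ten\Gam)\Theta(z)$. By Lemma \ref{l:range}(2) we may put $\tPhi=(\Gam^r)^{-1}\circ\Theta$. Then $\cb{\tPhi}\leq\cb{\Phi}$ and $\tPhi(z)\rhd\om=\theta(z\cdot\om)$. Hence, for $y\in Y$, $z\in Z$ and $\om,\tau\in\T$,
$$\tPhi(y)\rhd\tau=\Phi(y)\rhd\tau,\qquad \tPhi(z\cdot\om)\rhd\tau=\theta(z\cdot\om)\rhd\tau=(\tPhi(z)\rhd\om)\rhd\tau.$$
Since $\Gam^r$ is injective, an operator $T$ is determined by the elements $T\rhd\tau$. So $\tPhi$ is a morphism extending $\Phi$.

$(2)\Rightarrow(1)$: Regard $(\B,\lhd)$ as a $(\T,\rhd)$-module through $\pi$. It contains $M$ as a submodule, and the inclusion $M\to(\B,\rhd)$ is a morphism. By (2), there is a complete contraction $F:\B\to\B$, equal to the identity on $M$, such that
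\begin{equation}\label{e:F}
F(T\lhd\pi(\om))=F(T)\rhd\om,\qquad T\in\B,\ \om\in\T.
\end{equation}
For $y\in N$ we have $\Gam^l(y)=1\ten y$, so (\ref{e:F}) gives $\Gam^r(F(y))=1\ten F(y)$. By Lemma \ref{l:range}(1), $F(y)=m(y)1$ for a unital contractive functional $m$ on $N$, that is, for a state.

We finish as in \cite{SV}. The unital complete contraction $\id\ten F$ on $N\oten\B$ fixes $N\oten M$ pointwise, so it is a bimodule map over this algebra, which contains $V$. Thus, for $y\in N$,
$$(\id\ten m)\Gam_N(y)\ten1=(\id\ten F)(V^*(1\ten y)V)=V^*(1\ten F(y))V=m(y)1\ten1.$$
So $m$ is a left invariant mean on $N$, and $\GH$ is amenable.
\end{proof}

\begin{remark}
The equivalence of (1) and (3) does not require the change of rings. If (3) holds, then $\id_M$ extends to a completely contractive morphism $F:(\B,\lhd)\to M$. This map satisfies (\ref{e:F}), so the proof of $(2)\Rightarrow(1)$ applies to it.
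\end{remark}

\begin{remark}
The left-handed version \cite[Theorem 5.2]{C} is Theorem \ref{t:main} for the opposite quantum group. Indeed, the dual of $\G^{\mathrm{op}}$ is $\GH'$, and the map $\Gam^r$ of $\G^{\mathrm{op}}$ is $\Gam^l$ followed by the flip \cite[\S4]{KV}.
\end{remark}

Taking $\LIQ=VN(G)$, so that $\LOQ$ is the Fourier algebra $A(G)$ and $L^\infty(\GH)=L^\infty(G)$, we recover the result for groups.

\begin{cor}[{\cite[Corollary 5.3]{C}}]
A locally compact group $G$ is amenable exactly when the operator $A(G)$-module $VN(G)$ is $1$-injective.
\end{cor}

\end{document}
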